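\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Garden of Eden theorem and homoclinic points]{A Garden of Eden theorem for arbitrary linear subshifts and for expansive actions on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an amenable group, $V$ a finite-dimensional vector space over a field $\K$, and $X \subset V^G$ any linear subshift. We show that a linear cellular automaton $\tau \colon X \to X$ is pre-injective exactly when it maps the closure of the set of finitely supported configurations of $X$ onto itself. If these configurations are dense in $X$, surjectivity and pre-injectivity are therefore equivalent. When $\K[G]$ has no zero divisors, density is also necessary for this equivalence. We then prove the Garden of Eden theorem for all continuous equivariant self-maps of an expansive action on a compact metrizable group with dense homoclinic group. This covers the expansive algebraic actions of polycyclic-by-finite groups with completely positive entropy. Finally, we construct in positive characteristic a polynomial cellular automaton which is pre-injective and not surjective, answering a question of Gromov in the negative.
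\end{abstract}

\maketitle

\section{Introduction}

This paper removes both the finite type and the strong irreducibility hypotheses from the Garden of Eden theorem for linear subshifts. We begin with the terminology needed to state the results.

Let $G$ be a group and $A$ a set. The space $A^G$ of \emph{configurations} carries the product of the discrete topologies and the shift action $gx(h) = x(g^{-1}h)$. Its closed invariant subsets are the \emph{subshifts}. A subshift is \emph{of finite type} if it is defined by a condition on the restrictions $(g^{-1}x)|_D$, $g \in G$, for a fixed finite set $D \subset G$. A subshift $X$ is \emph{strongly irreducible} if some finite set $\Delta \ni 1_G$ has the following property: for all $x_1,x_2 \in X$ and all finite $\Omega_1,\Omega_2 \subset G$ with $\Omega_1 \cap \Omega_2\Delta = \varnothing$, some $x \in X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$.

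A \emph{cellular automaton} between subshifts $X \subset A^G$ and $Y \subset B^G$ is a map $\tau \colon X \to Y$ of the form $\tau(x)(g) = \mu((g^{-1}x)|_M)$, where the \emph{memory set} $M \subset G$ is finite and $\mu \colon A^M \to B$. It is \emph{pre-injective} if it separates any two distinct configurations that differ at only finitely many places.

For $A$ finite, a cellular automaton $A^G \to A^G$ is surjective if and only if it is pre-injective. This is the Garden of Eden theorem, due to Moore \cite{moore} and Myhill \cite{myhill} for $G = \Z^d$ and to Ceccherini-Silberstein, Mach\`i and Scarabotti \cite{cms} for amenable $G$. It fails over every non-amenable group \cite{bartholdi}. Fiorenzi \cite{fiorenzi} extended it to strongly irreducible subshifts of finite type.

Now let $V$ be a finite-dimensional vector space over a field $\K$. A subshift of $V^G$ is \emph{linear} if it is a vector subspace, and a cellular automaton between linear subshifts is \emph{linear} if it is $\K$-linear. After treating $X = V^G$ in \cite{cc-linear}, Ceccherini-Silberstein and Coornaert obtained the following result.

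\begin{theorem}[{\cite[Theorem 1.2]{cc}}]
\label{t:old}
Over an amenable group, surjectivity and pre-injectivity are equivalent for the linear cellular automata $X \to X$ of every strongly irreducible linear subshift of finite type $X \subset V^G$.
\end{theorem}

When $\K$ is finite and $G$ is countable, the finite type hypothesis is known to be superfluous. Pre-injectivity implies surjectivity on all strongly irreducible subshifts with finite alphabet \cite{cc-myhill}, and the converse for linear subshifts is contained in a theorem of Li \cite{li} recalled below. These results still rest on strong irreducibility.

For a linear subshift $X$, let $X_f$ be the space of finitely supported configurations in $X$, and let $\overline{X_f}$ be its closure. Our main result makes no assumption on $X$.

\begin{theorem}
\label{t:main}
Let $G$ be an amenable group, $V$ a finite-dimensional vector space over a field $\K$, and $X \subset V^G$ a linear subshift. A linear cellular automaton $\tau \colon X \to X$ is pre-injective if and only if $\tau(\overline{X_f}) = \overline{X_f}$. Moreover, if $\tau$ is surjective, then it is pre-injective.
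\end{theorem}

The last assertion is the easier one, and could also be derived from the addition formula for mean length \cite{li-liang}. The main point is that the image of a pre-injective $\tau$ contains $X_f$.

\begin{corollary}
\label{c:dense}
Suppose in addition that $X_f$ is dense in $X$, as is the case when $X$ is strongly irreducible. Then $\tau$ is surjective if and only if it is pre-injective.
\end{corollary}

Density is strictly weaker than strong irreducibility, over every field and even for subshifts of finite type (Example \ref{ex:lamp}). Corollary \ref{c:dense} also shows that injective linear cellular automata on strongly irreducible linear subshifts are surjective over uncountable amenable groups, a point left open after \cite[Theorem 1.4]{cc}.

For a large class of groups, density is exactly the right hypothesis.

\begin{theorem}
\label{t:converse}
Let $G$ be an amenable group such that $\K[G]$ has no zero divisors, and let $X \subset V^G$ be a linear subshift. The following conditions are equivalent:
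\begin{enumerate}[\rm (a)]
\item a linear cellular automaton $X \to X$ is surjective if and only if it is pre-injective;
\item $X_f$ is dense in $X$;
\item $X$ is strongly irreducible;
\item $X$ is the image of a linear cellular automaton $(\K^r)^G \to V^G$ for some $r \geq 0$.
\end{enumerate}
\end{theorem}

The assumption on $\K[G]$ holds for all fields when $G$ is torsion-free and elementary amenable \cite{klm}. It cannot be omitted (Example \ref{ex:torsion}). For $G = \Z^d$, the equivalence of (b), (c) and (d) is familiar from the theory of controllable linear systems (see \cite{wro}).

We next drop the linearity of $\tau$. Let $G$ act by continuous automorphisms on a compact metrizable group $X$ with identity $e$. The action is \emph{expansive} if some neighborhood of $e$ contains no orbit other than $\{e\}$. The \emph{homoclinic group} $X_h$ consists of the points $x$ such that $gx \to e$ as $g$ leaves the finite subsets of $G$. A map defined on $X$ is \emph{pre-injective} if it is injective on each coset of $X_h$.

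Li \cite[Theorem 1.3]{li} proved the Garden of Eden theorem for expansive actions of countable amenable groups on abelian $X$ with the weak specification property. For subshifts, that property is strong irreducibility. Doucha \cite{doucha} treated general compact metrizable spaces, assuming weak specification and a Markov property. For expansive actions on abelian $X$, weak specification forces $X_h$ to be dense \cite[Theorem 6.3]{chung-li}. We show that density alone suffices, whether or not $X$ is abelian.

\begin{theorem}
\label{t:compact}
Let an amenable group $G$ act expansively by continuous automorphisms on a compact metrizable group $X$, and suppose that $X_h$ is dense in $X$. Then a continuous $G$-equivariant map $\tau \colon X \to X$ is surjective if and only if it is pre-injective.
\end{theorem}

For abelian $X$, the implication from surjectivity to pre-injectivity is already a consequence of \cite[Theorem 1.2]{li} and \cite{chung-li}. The opposite implication is new in that case too. For $\K$ finite and $G$ countable, Theorem \ref{t:compact} extends Corollary \ref{c:dense} to all cellular automata $X \to X$.

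Chung and Li \cite[Theorem 1.2]{chung-li} showed that an expansive action of a polycyclic-by-finite group on a compact metrizable abelian group has completely positive entropy for Haar measure if and only if its homoclinic group is dense. Hence:

\begin{corollary}
\label{c:polycyclic}
Let a polycyclic-by-finite group act expansively by automorphisms on a compact metrizable abelian group $X$, with completely positive entropy for Haar measure. Then a continuous equivariant map $X \to X$ is surjective if and only if it is pre-injective.
\end{corollary}

In \cite{li} this is proved for $\Z^d$. The polycyclic-by-finite case would follow from \cite{li} together with \cite[Conjecture 6.5]{chung-li}, which predicts weak specification. We neither use nor prove that conjecture.

Over an infinite field, the natural substitute for linearity is that $\mu$ be polynomial. Gromov \cite[Question 8.J]{gromov} asked whether pre-injectivity implies surjectivity in the proalgebraic category. Over amenable groups and algebraically closed fields, the answer is positive if the alphabet is an irreducible complete variety \cite[Theorem 1.1]{ccp}, or if $\mu$ is a homomorphism of algebraic groups \cite{phung}. In general it is negative, already for affine space.

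\begin{theorem}
\label{t:poly}
Let $\K$ be a field of characteristic $p>0$ which is not algebraic over $\Fp$. There is a cellular automaton $\tau \colon (\K^4)^\Z \to (\K^4)^\Z$, with polynomial local map, which is pre-injective but not surjective.
\end{theorem}

This includes all uncountable algebraically closed fields of positive characteristic. We have not been able to decide whether such an example exists over $\mathbb{C}$.

Section \ref{s:prelim} gathers background material. In Section \ref{s:dim} we introduce a variant of mean dimension that counts finitely supported configurations, and in Section \ref{s:proof} we use it to prove Theorem \ref{t:main}. Theorems \ref{t:converse} and \ref{t:compact} are proved in Sections \ref{s:converse} and \ref{s:compact}. The last two sections contain the examples and the proof of Theorem \ref{t:poly}.

\section{Preliminaries and background}
\label{s:prelim}

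\subsection{Amenable groups}
By F\o lner's criterion, $G$ is amenable if and only if it has a \emph{right F\o lner net}, that is, a net $(F_j)$ of nonempty finite subsets such that $|F_jE \setminus F_j|/|F_j| \to 0$ for every finite $E \subset G$. We fix such a net whenever $G$ is amenable.

Given $D \subset G$, call $T \subset G$ \emph{$D$-separated} if the sets $gD$, $g \in T$, are pairwise disjoint.

\begin{lemma}
\label{l:packing}
Let $F,D \subset G$ be finite and nonempty. Then $F$ contains a $D$-separated set $T$ with $|T| \geq |F|/|D|^2$.
\end{lemma}

\begin{proof}
A maximal $D$-separated subset $T$ of $F$ satisfies $F \subset TDD^{-1}$.
\end{proof}

\subsection{Linear cellular automata}
We write $\pi_\Omega$ for restriction to $\Omega \subset G$, and $\supp x$ for the set of $g$ with $x(g) \neq 0$. Let $\tau$ be a linear cellular automaton defined on a linear subshift $X \subset V^G$. It is pre-injective if and only if it is injective on $X_f$.

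We always enlarge the memory set so that $1_G \in M = M^{-1}$. Then $\pi_\Omega(\tau(x))$ depends only on $\pi_{\Omega M}(x)$, and $\supp \tau(x) \subset (\supp x)M$. The local map $\mu$ is linear on $\pi_M(X)$, so we may take it to be linear on $V^M$.

\subsection{Linear compactness}
By a \emph{local equation} we mean an equation $\ell(x) = b$, where $b \in \K$ and $\ell$ is a linear form on $V^G$ depending on finitely many coordinates. Every closed vector subspace of $V^G$ is the solution set of a system of local equations. The next lemma expresses the linear compactness of $V^G$ in the sense of Lefschetz \cite{lefschetz}.

\begin{lemma}
\label{l:lc}
A system of local equations has a solution in $V^G$ if each of its finite subsystems has one.
\end{lemma}

\begin{proof}
Let $\ell_i(x) = b_i$ be the system. By hypothesis, $\ell_i \mapsto b_i$ defines a linear form on the span of the $\ell_i$. Extend it to $\bigoplus_G V^*$. The dual of this space is $V^G$, so the extension is a solution.
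\end{proof}

\begin{proposition}
\label{p:closed}
Let $G$ be any group and $X \subset V^G$ a linear subshift.
\begin{enumerate}[\rm (i)]
\item The image of a linear cellular automaton $\tau \colon X \to V^G$ is a linear subshift.
\item If $X$ is strongly irreducible, then $X_f$ is dense in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Only closedness needs proof. Let $y$ lie in the closure of $\tau(X)$. The conditions $x \in X$ and $\tau(x)(g) = y(g)$, $g \in G$, form a system of local equations whose finite subsystems are solvable. Lemma \ref{l:lc} gives $y \in \tau(X)$.

(ii) Let $x \in X$ and let $\Omega \subset G$ be finite. Consider the system requiring that $z \in X$, that $z = x$ on $\Omega$, and that $z = 0$ outside $\Omega\Delta^{-1}$. Its finite subsystems are solvable by strong irreducibility. A solution is an element of $X_f$ that agrees with $x$ on $\Omega$.
\end{proof}

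Assertion (i) is proved in \cite{cc} when $G$ is countable or $X$ is of finite type.

\section{Mean dimension and finitely supported configurations}
\label{s:dim}

Let $G$ be amenable and let $X \subset V^G$ be a linear subshift. For $\Omega \subset G$ finite, put $X[\Omega] = \{x \in X : \supp x \subset \Omega\}$. Define
\[
\mdim(X) = \limsup_j \frac{\dim \pi_{F_j}(X)}{|F_j|}, \qquad
\fdim(X) = \limsup_j \frac{\dim X[F_j]}{|F_j|}.
\]
Both numbers lie in $[0,\dim V]$. The first is the mean dimension used in \cite{cc-linear,cc}. We use $\mdim$ for one implication of the Garden of Eden theorem and $\fdim$ for the other. The two never have to be compared, which is why no gluing property of $X$ is needed.

If $\Omega \subset \Omega'$ are finite, then $\dim \pi_{\Omega'}(X) - \dim \pi_\Omega(X)$ and $\dim X[\Omega'] - \dim X[\Omega]$ both lie between $0$ and $|\Omega' \setminus \Omega| \dim V$. Hence, for every finite $D \ni 1_G$,
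\begin{equation}
\label{e:thick}
\mdim(X) = \limsup_j \frac{\dim \pi_{F_jD}(X)}{|F_j|}, \qquad
\fdim(X) = \limsup_j \frac{\dim X[F_jD]}{|F_j|}.
\end{equation}

\begin{proposition}
\label{p:fdim}
Let $Y \subset X$ be linear subshifts such that $X_f \not\subset Y$. Then $\fdim(Y) < \fdim(X)$.
\end{proposition}

\begin{proof}
Take $u \in X_f \setminus Y$. Since $Y$ is closed, $\pi_D(u) \notin \pi_D(Y)$ for some finite $D$. We may assume that $D$ contains $1_G$ and $\supp u$.

Let $T \subset F_j$ be given by Lemma \ref{l:packing}. The configurations $gu$, $g \in T$, belong to $X[F_jD]$, and they are linearly independent modulo $Y$. Indeed, suppose that $\sum_{g \in T} \lambda_g\, gu \in Y$. Restricting to $gD$ and translating by $g^{-1}$, we get $\lambda_g \pi_D(u) \in \pi_D(Y)$, so $\lambda_g = 0$. It follows that
\[
\dim X[F_jD] \geq \dim Y[F_j] + |F_j|/|D|^2 .
\]
By \eqref{e:thick}, $\fdim(X) \geq \fdim(Y) + |D|^{-2}$.
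\end{proof}

\begin{proposition}
\label{p:mdim}
If a linear cellular automaton $\tau \colon X \to V^G$ is not pre-injective, then $\mdim(\tau(X)) < \mdim(X)$.
\end{proposition}

\begin{proof}
Take a nonzero $u \in X_f$ with $\tau(u) = 0$. Put $D = M \cup \supp u$, where $M$ is a memory set, and let $T \subset F_j$ be given by Lemma \ref{l:packing}.

The map $\tau$ induces a linear surjection $\pi_{F_jD}(X) \to \pi_{F_j}(\tau(X))$. Its kernel contains the vectors $\pi_{F_jD}(gu)$, $g \in T$, which are nonzero and have disjoint supports. Therefore
\[
\dim \pi_{F_j}(\tau(X)) \leq \dim \pi_{F_jD}(X) - |F_j|/|D|^2,
\]
and we conclude by \eqref{e:thick}.
\end{proof}

\section{Proof of the Garden of Eden theorem}
\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\tau$ is surjective, then $\mdim(\tau(X)) = \mdim(X)$, so $\tau$ is pre-injective by Proposition \ref{p:mdim}. This proves the last assertion.

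The set $\overline{X_f}$ is a linear subshift. Since $\tau$ is continuous and $\tau(X_f) \subset X_f$, we have $\tau(\overline{X_f}) \subset \overline{X_f}$. If equality holds, the last assertion applied to $\overline{X_f}$ shows that $\tau$ is injective on $X_f$, that is, pre-injective.

Conversely, suppose that $\tau$ is pre-injective, with memory set $M$. By Proposition \ref{p:closed}(i), $Y = \tau(\overline{X_f})$ is a linear subshift contained in $X$. The map $\tau$ embeds $X[F_j]$ in $Y[F_jM]$, so $\fdim(Y) \geq \fdim(X)$ by \eqref{e:thick}. Proposition \ref{p:fdim} now forces $X_f \subset Y$. As $Y$ is closed, $Y = \overline{X_f}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dense}]
Combine Theorem \ref{t:main} with Proposition \ref{p:closed}(ii).
\end{proof}

\section{The converse for group algebras without zero divisors}
\label{s:converse}

We use a theorem of Tamari (see Kielak's appendix to \cite{bartholdi}): if $G$ is amenable and $\K[G]$ has no zero divisors, then $\K[G]$ is an Ore domain. In particular it embeds in a division ring $Q$.

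\begin{proposition}
\label{p:factor}
Under these hypotheses, for every linear subshift $X \subset V^G$ there are an integer $r \geq 0$ and pre-injective linear cellular automata $\alpha \colon X \to (\K^r)^G$ and $\beta \colon (\K^r)^G \to X$.
\end{proposition}

\begin{proof}
Take $V = \K^d$ and identify the finitely supported configurations with the elements of $\K[G]^d \subset Q^d$. The shift by $g$ becomes left multiplication by $g$. Let $W$ be the left $Q$-span of $X_f$, and choose a basis $u_1,\dots,u_r$ of $W$ in $X_f$.

By Gaussian elimination, some $r$ of the $d$ coordinates define a projection $Q^d \to Q^r$ which is injective on $W$. Let $\alpha$ retain these $r$ coordinates at each site. Then $\alpha$ is injective on $X_f$.

For $y = (y_1,\dots,y_r) \in (\K^r)^G$, set
\[
\beta(y) = \sum_{i=1}^r \sum_{g \in G} y_i(g)\, g u_i .
\]
The $u_i$ have finite support, so this sum is finite at each site and defines a linear cellular automaton. Its finite partial sums lie in the closed set $X$, hence $\beta(y) \in X$. For finitely supported $y$ we have $\beta(y) = \sum_i y_iu_i$ in $\K[G]^d$, which vanishes only if $y=0$.
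\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are Proposition \ref{p:closed}(ii) and Corollary \ref{c:dense}.

Assume (a), and let $\alpha,\beta$ be as in Proposition \ref{p:factor}. The linear cellular automaton $\beta \circ \alpha \colon X \to X$ is pre-injective, hence surjective. So $\beta$ is onto $X$, which gives (d).

Assume (d), with $X$ the image of a cellular automaton with memory set $M$. If $\Omega_1 \cap \Omega_2M^2 = \varnothing$, then $\Omega_1M$ and $\Omega_2M$ are disjoint. Given $x_1,x_2 \in X$, we can thus find a configuration in $(\K^r)^G$ that agrees on $\Omega_iM$ with a preimage of $x_i$, for $i=1,2$. Its image agrees with $x_i$ on $\Omega_i$. This gives (c) with $\Delta = M^2$.
\end{proof}

\section{Expansive actions on compact groups}
\label{s:compact}

Here we prove Theorem \ref{t:compact}. Counting measure on homoclinic points takes over the role of $\fdim$, and Haar measure that of $\mdim$.

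\subsection{Notation}
Fix a compatible metric $\rho$ on $X$ which is invariant under left and right translations, and put $|x| = \rho(x,e)$. We write $x_g = g^{-1}x$. Thus $(xy)_g = x_gy_g$, $(gx)_h = x_{g^{-1}h}$, and $\tau(x)_g = \tau(x_g)$ for equivariant $\tau$. For $\Lambda \subset G$ and $r>0$, let
\[
B(\Lambda,r) = \{x \in X : |x_g| \leq r \text{ for all } g \in \Lambda\}.
\]
By expansiveness, we can fix $c>0$ with $B(G,c) = \{e\}$.

Let $\delta>0$. By compactness there is a finite symmetric set $E \ni 1_G$ such that $|x| \leq \delta$ for all $x \in B(E,c)$. We call such a set a \emph{$\delta$-window}. For all $x,y \in X$ and $g \in G$, it satisfies
\begin{equation}
\label{e:window}
\rho(x_h,y_h) \leq c \text{ for all } h \in gE \quad\Longrightarrow\quad \rho(x_g,y_g) \leq \delta .
\end{equation}
In particular, $B(G \setminus F,c) \subset X_h$ for every finite $F \subset G$.

\subsection{Three lemmas}

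\begin{lemma}
\label{l:cover}
For each $r>0$ there are an integer $m$ and a finite symmetric set $E \ni 1_G$ with the following property. If $\Lambda,\Lambda' \subset G$ and the set $\partial = \{g \in \Lambda : gE \not\subset \Lambda'\}$ is finite, then $B(\Lambda',c)$ is covered by at most $m^{|\partial|}$ left translates of $B(\Lambda,r)$.
\end{lemma}

\begin{proof}
Let $E$ be an $r/2$-window, and partition $X$ into $m$ cells of diameter at most $r$. Classify the points $x \in B(\Lambda',c)$ according to the cells containing $x_g$, $g \in \partial$. Let $x,y$ be in the same class. Then $\rho(x_g,y_g) \leq r$ for $g \in \partial$. For $g \in \Lambda \setminus \partial$, \eqref{e:window} gives $|x_g|,|y_g| \leq r/2$. Hence $y \in xB(\Lambda,r)$.
\end{proof}

Taking $\Lambda = G$, $\Lambda' = G \setminus F$ and $r=c$, we see that $B(G \setminus F,c)$ is finite when $F$ is finite.

The next lemma says that errors do not accumulate when distant homoclinic points are multiplied together.

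\begin{lemma}
\label{l:super}
Let $W \subset X_h$ be finite and let $0<\delta \leq c/2$. There is a finite set $D \ni 1_G$ with the following property. If $T$ is finite and $D$-separated, and $w(g) \in W$ for $g \in T$, then the product $z = \prod_{g \in T} g\,w(g)$, taken in any order, satisfies
\[
\rho(z_g,w(g)) \leq \delta \ \text{ for } g \in T, \qquad z \in B(G \setminus TD,\delta).
\]
\end{lemma}

\begin{proof}
Choose a finite $C \ni 1_G$ such that $|w_h| \leq \delta/2$ for all $w \in W$ and $h \notin C$. Let $E$ be a $\delta/2$-window and put $D = CE^2$. Define $\sigma \colon G \to X$ by $\sigma(h) = (g\,w(g))_h$ if $h \in gD$ with $g \in T$, and $\sigma(h) = e$ if $h \notin TD$. Note that $|\sigma(h)| \leq \delta/2$ for $h \notin TC$.

It suffices to show that $\rho(z_h,\sigma(h)) \leq \delta$ for all $h \in G$. We use induction on $|T|$, the case $T = \varnothing$ being trivial.

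Write $z = z' \cdot g\,w(g)$, and let $\sigma'$ be the map associated with $T \setminus \{g\}$. For $h \in gD$ we have $\sigma'(h) = e$, so $\rho(z_h,\sigma(h)) = |z'_h| \leq \delta$. For $h \notin gD$ we have $\sigma(h) = \sigma'(h)$ and $\rho(z_h,z'_h) \leq \delta/2$. Thus
\[
\rho(z_h,\sigma(h)) \leq 3\delta/2 \quad \text{for all } h \in G.
\]

We now improve this bound at a given $h$. Suppose first that $hE$ meets $g'C$ for some $g' \in T$. Then $hE \subset g'D$, and \eqref{e:window} applied to $z$ and $g'w(g')$ gives $\rho(z_h,\sigma(h)) \leq \delta/2$. Otherwise, $|\sigma(k)| \leq \delta/2$, and so $|z_k| \leq 2\delta \leq c$, for all $k \in hE$. Then $|z_h| \leq \delta/2$ by \eqref{e:window}, whence $\rho(z_h,\sigma(h)) \leq \delta$.
\end{proof}

The summation over subsets in the following proof is adapted from \cite[Proposition 3.1]{li}. Multiplication by homoclinic points replaces the specification property used there.

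\begin{lemma}
\label{l:spread}
Suppose that $X_h$ is dense, and let $a \in X$ and $\eta>0$. There are $\theta>1$ and a finite set $D \ni 1_G$ with the following property. Let $\nu$ be either Haar measure or counting measure on $X$. Let $T$ be finite and $D$-separated, and let $S$ be a Borel set such that $\rho(x_g,a) \geq \eta$ for all $x \in S$ and $g \in T$. Then
\[
\nu(SZ) \geq \theta^{|T|}\nu(S)
\]
for some finite set $Z \subset B(G \setminus TD,c/2)$.
\end{lemma}

\begin{proof}
Put $\delta = \min(\eta/4,c/2)$. Choose a finite set $W \subset X_h$, containing $e$, such that every point of $X$ is within distance $\delta$ of $W$. Let $k = |W|$ and $\theta = 1+1/k$, and let $D$ be given by Lemma \ref{l:super}.

Fix $A \subset T$. For every $x \in S$ and $g \in A$, some $w \in W$ satisfies $\rho(x_gw,a) \leq \delta$. Hence there is a family $(w(g))_{g \in A}$ in $W$ for which
\[
S_A = \{x \in S : \rho(x_g w(g),a) \leq \delta \text{ for all } g \in A\}
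\]
has measure at least $k^{-|A|}\nu(S)$. Set $w(g) = e$ for $g \in T \setminus A$, and let $z_A = \prod_{g \in T} g\,w(g)$.

By Lemma \ref{l:super}, $z_A \in B(G \setminus TD,c/2)$, and every $y \in S_Az_A$ satisfies
\[
\rho(y_g,a) \leq 2\delta \ \text{ for } g \in A, \qquad \rho(y_g,a) \geq \eta - \delta \geq 3\delta \ \text{ for } g \in T \setminus A .
\]
So the sets $S_Az_A$, $A \subset T$, are pairwise disjoint. Put $Z = \{z_A : A \subset T\}$. Since $\nu$ is right invariant,
\[
\nu(SZ) \geq \sum_{A \subset T} k^{-|A|}\nu(S) = \theta^{|T|}\nu(S). \qedhere
\]
\end{proof}

The conclusions of Lemmas \ref{l:super} and \ref{l:spread} remain valid if $D$ is enlarged.

\subsection{Proof of Theorem \ref{t:compact}}

\begin{proof}[Pre-injectivity implies surjectivity]
Suppose that $\tau$ is pre-injective and not surjective. The point $\tau(e)$ is fixed by $G$. Replacing $\tau$ by $x \mapsto \tau(x)\tau(e)^{-1}$, we may therefore assume that $\tau(e) = e$.

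The set $\tau(X)$ is compact, invariant and proper. So there are $a \in X$ and $\eta>0$ such that $\rho(y_g,a) \geq \eta$ for all $y \in \tau(X)$ and $g \in G$. Let $\theta$ and $D$ be given by Lemma \ref{l:spread}. Choose $r \in (0,c]$ such that $|x| \leq r$ implies $|\tau(x)| \leq c/2$, and let $m$ and $E$ be given by Lemma \ref{l:cover} for this $r$.

Let $F = F_j$ and let $T \subset F$ be given by Lemma \ref{l:packing}. The set $N = B(G \setminus F,r)$ is a nonempty finite subset of $X_h$. Its image $S = \tau(N)$ lies in $B(G \setminus F,c/2)$, and $|S| = |N|$ by pre-injectivity.

Apply Lemma \ref{l:spread} to $S$ and counting measure. The resulting set $SZ$ is contained in $B(G \setminus FD,c)$. Using Lemma \ref{l:cover} with $\Lambda = G \setminus F$ and $\Lambda' = G \setminus FD$, we obtain
\[
\theta^{|F|/|D|^2}|N| \leq |B(G \setminus FD,c)| \leq m^{|FDE \setminus F|}|N| .
\]
This is impossible for large $j$, since $|F_jDE \setminus F_j|/|F_j| \to 0$.
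\end{proof}

\begin{proof}[Surjectivity implies pre-injectivity]
We follow Moore's erasing argument. Suppose that $\tau$ is surjective and that $\tau(aw) = \tau(a)$ for some $a \in X$ and $w \in X_h \setminus \{e\}$. Choose $r>0$ such that $\rho(x,y) \leq r$ implies $\rho(\tau(x),\tau(y)) \leq c$.

For all but finitely many $h \in G$ we have $|w_h| \leq r$, and then $\rho(\tau(xw)_h,\tau(x)_h) \leq c$ for every $x \in X$. For the remaining $h$, the same inequality holds when $x$ is close to $a$, by continuity. By expansiveness, there is thus $\eta>0$ such that
\begin{equation}
\label{e:erase}
\tau(xw) = \tau(x) \quad \text{whenever } \rho(x,a) \leq 4\eta .
\end{equation}
We may assume that $\eta \leq \min(r,c/2,|w|/6)$.

Choose $\theta$ and $D$ as in Lemma \ref{l:spread} for $a$ and $\eta$, with $D$ large enough to serve also in Lemma \ref{l:super} for $W = \{e,w\}$ and $\delta = \eta$. Let $F = F_j$, let $T \subset F$ be given by Lemma \ref{l:packing}, and put
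\[
Y = \{y \in X : \rho(y_g,a) \geq 2\eta \text{ for all } g \in T\}.
\]

We claim that $\tau(Y) = X$. Given $x \in X$, list the elements $g \in T$ with $\rho(x_g,a) \leq 3\eta$ as $g_1,\dots,g_n$. Set $x^{0} = x$ and $x^{i} = x^{i-1}\cdot g_iw$ for $1 \leq i \leq n$. By Lemma \ref{l:super}, $(x^{i-1})_{g_i}$ is within $\eta$ of $x_{g_i}$, hence within $4\eta$ of $a$. So \eqref{e:erase} and equivariance give $\tau(x^{i}) = \tau(x^{i-1})$.

The point $y = x^{n}$ therefore satisfies $\tau(y) = \tau(x)$. By Lemma \ref{l:super} again, $y_{g_i}$ is within $\eta$ of $x_{g_i}w$, so that $\rho(y_{g_i},a) \geq |w| - 4\eta \geq 2\eta$. For the other $g \in T$ we have $\rho(y_g,a) \geq 3\eta - \eta$. Thus $y \in Y$. As $\tau$ is surjective, the claim follows.

Let $\nu$ be the Haar probability measure. The set $B = B(F,\eta/2)$ is a neighborhood of $e$, so $\nu(B)>0$. Choose a maximal set $P \subset Y$ such that the translates $qB$, $q \in P$, are pairwise disjoint. It is finite. Each $y \in Y$ lies in $qB(F,\eta)$ for some $q \in P$, and then $\tau(y) \in \tau(q)B(F,c)$.

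Let $m$ and $E$ be given by Lemma \ref{l:cover} for the radius $\eta/2$, and take $\Lambda = \Lambda' = F$, so that $|\partial| \leq |E|\,|FE \setminus F|$. Since $\tau(Y) = X$, we get
\[
1 \leq |P|\,\nu(B(F,c)) \leq m^{|E|\,|FE \setminus F|}\,|P|\,\nu(B).
\]
On the other hand, Lemma \ref{l:spread} applies to $S = PB$ and gives $\theta^{|T|}\,|P|\,\nu(B) \leq 1$. Hence
\[
\theta^{|F|/|D|^2} \leq m^{|E|\,|FE \setminus F|},
\]
which is again impossible for large $j$.
\end{proof}

\section{Two examples of linear subshifts}
\label{s:examples}

The first example satisfies the hypothesis of Corollary \ref{c:dense}, and that of Theorem \ref{t:compact} when $\K$ is finite. It is not covered by Theorem \ref{t:old} or by \cite[Theorem 1.3]{li}.

\begin{example}
\label{ex:lamp}
Let $G = H \rtimes \langle t \rangle$ be the lamplighter group. Here $H = \bigoplus_{i \in \Z} \langle a_i \rangle$, each $a_i$ has order $2$, and $ta_it^{-1} = a_{i+1}$. This group is metabelian, hence amenable. For any field $\K$, let $X \subset \K^G$ be defined by
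\begin{equation}
\label{e:lamp}
x(ht^{i-1}) + x(ha_it^{i-1}) = x(ht^i) + x(ha_it^i) \qquad (h \in H,\ i \in \Z).
\end{equation}
With $g = ht^i$, this reads $x(gt^{-1}) + x(ga_0t^{-1}) = x(g) + x(ga_0)$. So $X$ is a linear subshift of finite type.

\emph{The space $X_f$ is dense.} Let $x \in X$ and $n \geq 1$, and put $H_n = \langle a_i : -n < i \leq n \rangle$. Define
\[
z(h\,a_{-n}^{\varepsilon}a_{n+1}^{\varepsilon'}\,t^i) = (-1)^{\varepsilon+\varepsilon'}x(ht^i)
\qquad (h \in H_n,\ |i| \leq n,\ \varepsilon,\varepsilon' \in \{0,1\}),
\]
and $z = 0$ elsewhere. For $-n<i\leq n$, the configuration $z$ inherits \eqref{e:lamp} from $x$. For $i = -n$ and $i = n+1$, one side of \eqref{e:lamp} is zero and the two terms on the other side cancel. For all other $i$, every term is zero. Thus $z \in X_f$. It agrees with $x$ on $\bigcup_{|i| \leq n} H_nt^i$, and these sets exhaust $G$.

\emph{The subshift $X$ is not strongly irreducible.} Let $L_n = \langle a_1,\dots,a_n \rangle$. Summing \eqref{e:lamp} over representatives $h$ of $L_n/\langle a_i \rangle$, for $i = 1,\dots,n$ in turn, gives
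\[
\sum_{h \in L_n} x(h) = \sum_{h \in L_n} x(ht^n) \qquad (x \in X).
\]
The indicator function of $\langle t \rangle$ lies in $X$ and has sum $1$ over $L_n$. So no element of $X$ agrees with it on $L_n$ and vanishes on $L_nt^n$. Yet for any finite $\Delta$, the sets $L_n$ and $L_nt^n\Delta$ are disjoint when $n$ is large.
\end{example}

The second example shows that the implication (a) $\Rightarrow$ (b) of Theorem \ref{t:converse} does not extend to all amenable groups.

\begin{example}
\label{ex:torsion}
Let $G = \bigoplus_\N \Z/2\Z$, written multiplicatively, and let $\K$ have characteristic $2$. Fix $a \neq 1_G$. Let $X \subset \K^G$ be the linear subshift of all $x$ for which $x(g) + x(ga)$ is independent of $g$.

This constant is $0$ on $X_f$, hence on $\overline{X_f}$. It is $1$ for a homomorphism $G \to (\K,+)$ sending $a$ to $1$. So $X_f$ is not dense. It is nonzero, as it contains the indicator function of $\{1_G,a\}$.

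Every linear cellular automaton $\tau \colon X \to X$ has the form $\tau(x)(g) = \sum_{s \in M} b_s x(gs)$. Then $\tau^2 = b^2\,\mathrm{Id}$, where $b = \sum_s b_s$. If $b \neq 0$, then $\tau$ is bijective. If $b = 0$, then $\tau$ is neither surjective nor injective on $X_f$. So condition (a) holds.
\end{example}

\section{Pre-injective but not surjective polynomial cellular automata}
\label{s:poly}

The construction has two steps. We first find a non-surjective polynomial self-map of $\K^3$ whose fibers are separated by a function with differences in $\Fp$. We then use a fourth coordinate to send these differences to infinity. The first step is based on the standard affine chart of the Danielewski surface $y^p - y = uz$.

\begin{lemma}
\label{l:as}
Let $\K$ be a field of characteristic $p>0$. There are polynomial maps $f \colon \K^3 \to \K^3$ and $y \colon \K^3 \to \K$ such that:
\begin{enumerate}[\rm (i)]
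\item $f(\xi) = f(\xi')$ implies $y(\xi) - y(\xi') \in \Fp$;
\item the map $(f,y) \colon \K^3 \to \K^4$ is injective;
\item $(0,1,0)$ is not in the image of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi = (u,v,w)$, define successively
\begin{align*}
z &= u^{p-1}v^p - v, & y &= uv - zw, \\
U &= u - (z^{p-1}w^p - w), & W &= w + y - 1,
\end{align*}
and put $f(\xi) = (U,z,W)$. We have
\begin{equation}
\label{e:as}
y^p - y = \bigl((uv)^p - uv\bigr) - \bigl((zw)^p - zw\bigr) = uz - z(z^{p-1}w^p - w) = Uz .
\end{equation}
So $f(\xi)$ determines $y^p - y$, which gives (i).

From $(U,z,W,y)$ we recover first $w = W - y + 1$, then $u = U + z^{p-1}w^p - w$, and then $uv = y + zw$. This determines $v$ if $u \neq 0$. If $u = 0$, then $v = -z$. This gives (ii).

Suppose that $(U,z,W) = (0,1,0)$. Then $y \in \Fp$ by \eqref{e:as}, so $w = 1 - y \in \Fp$ and $u = w^p - w = 0$. But $uv = y + w = 1$, a contradiction. This gives (iii).
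\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Choose $\lambda \in \K$ transcendental over $\Fp$. Write configurations as $x = (\xi_n,t_n)_{n \in \Z}$, with $\xi_n \in \K^3$ and $t_n \in \K$, and define
\[
\tau(x)(n) = \bigl(f(\xi_n),\ t_{n+1} - \lambda t_n + y(\xi_n)\bigr).
\]
This is a cellular automaton with polynomial local map. By Lemma \ref{l:as}(iii), no configuration in its image takes the value $(0,1,0,0)$. So $\tau$ is not surjective.

Suppose that $x = (\xi_n,t_n)$ and $x' = (\xi'_n,t'_n)$ differ at only finitely many places and have the same image. The sequences $d_n = t_n - t'_n$ and $\varepsilon_n = y(\xi_n) - y(\xi'_n)$ are finitely supported. We have $\varepsilon_n \in \Fp$ by Lemma \ref{l:as}(i), and $\varepsilon_n = \lambda d_n - d_{n+1}$ for all $n$. Therefore
\[
\sum_{n} \varepsilon_n \lambda^{-n} = \sum_n \bigl(\lambda^{1-n}d_n - \lambda^{-n}d_{n+1}\bigr) = 0 .
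\]
Since $\lambda$ is transcendental, every $\varepsilon_n$ is zero. Lemma \ref{l:as}(ii) now gives $\xi_n = \xi'_n$ for all $n$. Finally, $d_{n+1} = \lambda d_n$, and as $(d_n)$ has finite support it vanishes identically. Hence $x = x'$, and $\tau$ is pre-injective.
\end{proof}

\end{document}
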